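\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}
\title[Almost sure stability for Caputo SDEs]{Almost sure stability for Caputo stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize almost sure asymptotic stability for linear stochastic differential equations with a Caputo derivative of order $\alpha\in(\frac12,1)$ and multiplicative Brownian noise. For all scalar equations, and for all systems that are stable in first mean, it holds if and only if the moment of order $1/\alpha$ tends to zero. For systems that are stable in first mean, we also find the exact polynomial exponent of the trajectories. For nonlinear systems, we derive a principle of linearized stability.
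\end{abstract}

\maketitle

\section*{Introduction}

Differential equations with a Caputo derivative describe systems whose memory fades like a power of time. In the presence of multiplicative white noise, the basic linear equation is
\begin{align}\label{eq:caputo}
{}^{C}\!D^{\alpha}X_t=AX_t+\sum_{i}B_iX_t\,\dot W^i_t,\qquad X_0=x\in\R^d,\qquad \tfrac12<\alpha<1 .
\end{align}
It is understood as an It\^o--Volterra equation with kernel $t^{\alpha-1}/\Gamma(\alpha)$. Equations of this type appear in models of anomalous diffusion and of rough volatility. We write $X_t=\Phi_tx$ and ask when $\Phi_t\to0$ almost surely.\smallskip

For $\alpha=1$, the answer is given by Lyapunov exponents \cite{Arn98,Kha12}. A negative top exponent yields almost sure stability of the linear equation and local stability of its nonlinear perturbations. Moreover, stability of any moment of positive order implies almost sure stability. For $\alpha<1$, exponential rates cannot detect stability. Stable deterministic equations decay only like $t^{-\alpha}$ \cite{Mat96,CTT20}, although a principle of linearized stability still holds for them \cite{CDST16}. With noise, the mean square Lyapunov exponent of a nontrivial solution is never negative \cite{DHKT18}. The sharp stability results known for \eqref{eq:caputo} concern the second moment, which solves a closed integral equation \cite{Tua21}. Sufficient conditions for pathwise notions of stability have been proposed, see e.g.\ \cite{XW21}. As far as we know, no necessary and sufficient condition for almost sure stability has been available, even for $d=1$.\smallskip

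In this article, we give such a condition. Suppose that $\E|\Phi_t|\to0$ and set
\[
\kappa:=\sup\{p\ge1:\ \E|\Phi_t|^p\to0\}.
\]
Theorem~\ref{thm:main} states that
\[
\Phi_t\to0\ \text{ a.s.}\quad\Longleftrightarrow\quad \E|\Phi_t|^{1/\alpha}\to0\quad\Longleftrightarrow\quad\kappa>1/\alpha .
\]
Otherwise $\Phi$ is almost surely unbounded, also in the critical case $\kappa=1/\alpha$. Theorem~\ref{thm:rate} gives the exact exponent,
\[
\limsup_{t\to\infty}\frac{\log|\Phi_t|}{\log t}=\frac1\kappa-\alpha\quad\text{a.s.}
\]
The reason is that $t^\alpha\Phi_t$ converges in law to a variable whose moments are finite exactly below the order $\kappa$. An interval of length $T$ contains about $T$ weakly dependent samples of this variable, and the largest one has size about $T^{1/\kappa}$. Theorem~\ref{thm:nonlinear} transfers stability to nonlinear systems. Theorem~\ref{thm:scalar} treats the scalar equation without any assumption on the first moment.\smallskip

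These results relate to earlier work as follows.
\begin{itemize}
\item For the scalar equation with drift $a<0$ and noise intensity $\sigma$, Tuan \cite{Tua21} introduced the quantity
\[
\beta=\sigma^2\int_0^\infty t^{2\alpha-2}E_{\alpha,\alpha}(at^\alpha)^2\,\d t .
\]
He proved that $\E\Phi_t^2=O(t^{-\delta})$ for every $\delta<1$ if $\beta<1$, and that $\E\Phi_t^2\not\to0$ if $\beta>1$. We show that the region of almost sure stability is $\{a<0,\ \beta<\beta_\alpha\}$ for a constant $\beta_\alpha\in(1,\frac{\alpha}{1-\alpha}]$. It is therefore strictly larger than the mean square region. We also show, for every system and every $p\geq 1$, that $\E|\Phi_t|^p\to0$ already forces the optimal rate $t^{-\alpha p}$.

\item Geometric Brownian motion is almost surely stable for $a<\sigma^2/2$, so strong noise stabilizes it. For $\alpha<1$, the effect is reversed. No noise intensity makes a scalar equation with $a\ge0$ almost surely stable. For every $a<0$, strong noise makes the trajectories unbounded although $\E|\Phi_t|\to0$.

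\item Appleby \cite{App04} and Appleby and Reynolds \cite{AR08} studied scalar It\^o equations with a convolution term in the drift. They showed that a slowly decaying kernel produces subexponential pathwise rates, and noise dependent exponents appear in \cite{App04}. Their solutions are positive semimartingales, whereas the solutions of \eqref{eq:caputo} are in general neither positive nor semimartingales. Pathwise bursts in Volterra systems that are stable in mean are discussed for Markovian switching in \cite{Her26}.

\item For $d=1$ and fixed $t$, the chaos expansion of $\Phi_t$ is that of a continuum pinning partition function \cite{CSZ16}; see \cite{WY24} for the link with Volterra equations. Condition (b) in Proposition~\ref{prop:moments} adapts the finite volume criterion of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT09}. Rare stretches of disorder were used in \cite{AZ14} to separate almost sure from typical behaviour, and restarts at first passage times were used to study tails of partition functions in \cite{JL24}. The almost sure convergence of the delocalized partition function \cite{Mou12} does not transfer to $\Phi$, because the identification reverses time on $[0,t]$.

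\item We do not know whether the assumption $\E|\Phi_t|\to0$ can be removed from the necessity part of Theorem~\ref{thm:main} when $d\ge2$. We also have no closed formula for $\beta_\alpha$.
\end{itemize}
\smallskip

Section~\ref{sec:linear} contains the moment theory. Its main results are Propositions~\ref{prop:moments}, \ref{prop:perturb} and~\ref{prop:limit}. In Section~\ref{sec:as}, we use them to prove the four theorems described above, and we close with two examples.

\subsection*{Preliminaries and notation}

\begin{itemize}
\item We fix $\alpha\in(\frac12,1)$, a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions, and an $(\F_t)$-Brownian motion $W=(W^1,\dots,W^{d'})$. For $B=(B_1,\dots,B_{d'})$, we write $BX\,\d W=\sum_iB_iX\,\d W^i$.

\item The Euclidean norm of a vector, a matrix or a tuple of matrices is $|\cdot|$, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. The identity matrix is $I$. For a process $X$, we set $X_n^*=\sup_{n<t\le n+1}|X_t|$.

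\item The symbol $\lesssim$ means inequality up to a constant that depends only on the equation and on parameters that have been fixed.

\item For $t>0$, we put
\[
K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \nu(t)=-L'(t).
\]
Then $K*L=1$. The process $t\mapsto\int_0^tK(t-s)(\varphi_s\,\d s+\psi_s\,\d W_s)$ is denoted by $K*(\varphi\,\d t+\psi\,\d W)$. The Mittag-Leffler functions are $E_{\alpha,\gamma}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+\gamma)$ and $E_\alpha=E_{\alpha,1}$.

\item For integers $n\ge0$, we put $v_n=(1+n)^{-\alpha}$ and $w_n=(1+n)^{-1-\alpha}$. For the convolution of sequences,
\[
w*w\lesssim w,\qquad w*v\lesssim v,\qquad (v*v)_n\lesssim(1+n)^{1-2\alpha},\qquad \sum_{j\ge n}w_j\lesssim v_n .
\]

\item Let $M$ be a continuous uniformly integrable martingale in a Euclidean space with $M_0=0$, and let $\langle M\rangle$ be the trace of its quadratic variation. The inequalities of Doob and Burkholder--Davis--Gundy \cite{RY99} give
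\begin{align}\label{eq:BDG}
\|M_\infty\|_p\lesssim\|\langle M\rangle_\infty^{1/2}\|_p\lesssim\|M_\infty\|_p,\qquad 1<p<\infty .
\end{align}

\item The $p$-Wasserstein distance between the laws of $\xi$ and $\eta$ is $\cW_p(\xi,\eta)$. By Markov's inequality,
\begin{align}\label{eq:wass}
\P(|\xi|>x)\ge\P(|\eta|>x+y)-y^{-p}\,\cW_p(\xi,\eta)^p,\qquad x,y>0 .
\end{align}
\end{itemize}

\section{Linear Caputo equations}\label{sec:linear}

A solution of \eqref{eq:caputo} that is restarted at a later time solves an equation with a forcing term. We therefore work with
\begin{align}\label{eq:general}
X=K*f+K*\big((A_tX_t+\varphi_t)\,\d t+(B_tX_t+\psi_t)\,\d W_t\big).
\end{align}
The unknown takes values in $\R^{d\times d}$. Vectors are included as matrices with one nonzero column.

\begin{assumption}\label{ass:data}
\leavevmode
\begin{itemize}
\item The coefficients $A_t$, $B_t$ are progressively measurable and bounded by a constant.
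\item The inputs $\varphi$, $\psi$ are progressively measurable and have locally bounded paths.
\item The forcing $f$ is $\F_0$-measurable, and $|f|\le\xi(1+L)$ for a finite $\F_0$-measurable $\xi$.
\end{itemize}
\end{assumption}

The function $K*f$ is then bounded on bounded intervals and continuous on $(0,\infty)$. A solution is an adapted process whose paths have these two properties. Existence and uniqueness follow from estimate \eqref{eq:maximal} below by Picard iteration and localization. The same applies if $A_tX_t$ and $B_tX_t$ are replaced by Lipschitz functions of $X_t$. Up to a stopping time, the solution depends only on the data up to that time.

Unless stated otherwise, the coefficients are constant matrices $A$, $B$. In this case, $X^f$ denotes the solution with $\varphi=\psi=0$. Two solutions play a special role:
\[
\Phi:=X^{LI},\qquad Y:=X^{I}.
\]
Since $K*L=1$, the first one is the fundamental matrix of \eqref{eq:caputo}. The second one is the response to a constant forcing. We write $\Phi^{[s]}$ and $Y^{[s]}$ for the same solutions driven by $W_{s+\cdot}-W_s$. They are independent of $\F_s$.

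\subsection{Auxiliary lemmas}

We start with a standard estimate on bounded intervals.

\begin{lemma}\label{lem:local}
Let $r>1/(\alpha-\frac12)$, $1\le p\le r$ and $T>0$. Under Assumption~\ref{ass:data}, the solution of \eqref{eq:general} with $f=0$ satisfies
\[
\Big\|\sup_{t\le T}|X_t|\Big\|_p\le C\,\Big\|\Big(\int_0^T(|\varphi_t|+|\psi_t|)^r\,\d t\Big)^{1/r}\Big\|_p .
\]
The constant depends on the coefficients only through their bound.
\end{lemma}

\begin{proof}
We use the factorization method of \cite{DKZ87}. Choose $\gamma\in(\frac1r,\alpha-\frac12)$ and put $K_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$. By the stochastic Fubini theorem,
\[
K*(\varphi\,\d t+\psi\,\d W)=K_\gamma*X',\qquad X':=K_{\alpha-\gamma}*(\varphi\,\d t+\psi\,\d W).
\]
We have $K_\gamma\in L^{r/(r-1)}(0,T)$ and $K_{\alpha-\gamma}\in L^2(0,T)$. We apply H\"older's inequality to $K_\gamma*X'$, and the Burkholder--Davis--Gundy and Young inequalities to $X'$. This gives
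\begin{align}\label{eq:maximal}
\E\sup_{t\le T}|K*(\varphi\,\d t+\psi\,\d W)_t|^r\lesssim\int_0^T\E|X'_t|^r\,\d t\lesssim\E\int_0^T(|\varphi_t|+|\psi_t|)^r\,\d t .
\end{align}
The case $p=r$ follows by Gronwall's lemma. Switching off the inputs after a stopping time $\tau\le T$, we also obtain $\E|X_\tau|^r\le \E H_\tau$ for the continuous increasing process $H_t=C\int_0^t(|\varphi_s|+|\psi_s|)^r\,\d s$. Lenglart's inequality \cite[Proposition~IV.4.7]{RY99} states that this domination implies $\E\sup_{t\le T}|X_t|^{r\theta}\le C_\theta\E H_T^\theta$ for $0<\theta<1$. We take $\theta=p/r$.
\end{proof}

The lemma applies to $X-K*f$, whose inputs are $A_t(K*f)$ and $B_t(K*f)$ when $\varphi=\psi=0$. Hence all moments of $\sup_{t\le T}|X_t|$ are bounded uniformly over $|f|\le1+L$. Applied to a difference of two solutions, it shows that $X^f$ is locally Lipschitz in $(A,B)$ with respect to these norms, again uniformly in $f$.

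\begin{lemma}\label{lem:restart}
Equation \eqref{eq:general} is equivalent to
\begin{align}\label{eq:Lform}
(L*X)_t=\int_0^t(f(s)+A_sX_s+\varphi_s)\,\d s+\int_0^t(B_sX_s+\psi_s)\,\d W_s .
\end{align}
If $\tau$ is a finite stopping time, then $X_{\tau+\cdot}$ solves \eqref{eq:general} with the shifted filtration, noise, coefficients and inputs, and with the forcing
\begin{align}\label{eq:restart}
f_\tau(t)=f(\tau+t)+\int_0^\tau\nu(\tau+t-u)X_u\,\d u .
\end{align}
\end{lemma}

\begin{proof}
Convolving \eqref{eq:general} with $L$ gives \eqref{eq:Lform}, by the stochastic Fubini theorem. Convolving \eqref{eq:Lform} with $K$ gives the time integral of \eqref{eq:general}. For the second claim, we use the pathwise identity
\[
(L*X)_{\tau+t}-(L*X)_\tau=(L*X_{\tau+\cdot})_t-\int_0^t\int_0^\tau\nu(\tau+s-u)X_u\,\d u\,\d s .
\]
It shows that $X_{\tau+\cdot}$ satisfies the shifted version of \eqref{eq:Lform}. The integral in \eqref{eq:restart} is bounded by $L(t)\sup_{u\le\tau}|X_u|$, so $f_\tau$ satisfies Assumption~\ref{ass:data}.
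\end{proof}

In particular, given $\F_\tau$, the process $X^f_{\tau+\cdot}$ has the law of the solution with the frozen forcing $f_\tau$. We will control general forcings by cutting them into pieces of unit length.

\begin{definition}
Let $\cK$ be the set of deterministic forcings with $|f|\le L\one_{(0,1]}$. For $p\ge1$, we set
\[
\mu_n(p)=\sup_{f\in\cK}\|(X^f)^*_n\|_p,\qquad m_p(t)=\sup_{f\in\cK}\|X^f_t\|_p .
\]
\end{definition}

Both quantities are finite, and $m_p$ is locally bounded and lower semicontinuous on $(0,\infty)$. Let $\xi_0,\xi_1,\dots$ be nonnegative and $\F_0$-measurable. Linearity, conditioning on $\F_0$ and Minkowski's inequality show that
\begin{align}\label{eq:super}
|f(t)|\le\xi_jL(t-j)\ \text{ on }(j,j+1]\text{ for all }j
\quad\Longrightarrow\quad
\|(X^f)^*_n\|_p\le\sum_{j\le n}\|\xi_j\|_p\,\mu_{n-j}(p).
\end{align}
Since $L\ge L(1)$ on $(0,1]$, a bound $|f|\le\xi_j$ on $(j,j+1]$ gives the same conclusion up to a constant. To apply \eqref{eq:super} to the forcing \eqref{eq:restart}, we note that there is $C_0=C_0(\alpha)$ with
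\begin{align}\label{eq:history}
\int_i^{i+1}\nu(N+t-u)\,\d u\le C_0\,w_{j+N-1-i}\,L(t-j),\qquad 0\le i<N,\quad t\in(j,j+1].
\end{align}
Indeed, the integral is at most $L(t)$ if $j+N-1-i=0$, and at most $\nu(j+N-1-i)$ otherwise.

The next lemma passes from fixed times to suprema.

\begin{lemma}\label{lem:smooth}
For every $p\ge1$, we have $\sum_{n<N}\mu_n(p)\lesssim1+\int_0^Nm_p(t)\,\d t$.
\end{lemma}

\begin{proof}
Fix $r>\max\{p,1/(\alpha-\frac12),1/(1-\alpha)\}$. Let $f\in\cK$, $X=X^f$ and $n\ge3$. The forcing of the equation restarted at $n-1$ is dominated by the decreasing function
\[
h(t)=\int_0^{n-1}\nu(n-1+t-u)|X_u|\,\d u .
\]
For $1\le t\le2$, we have $(K*h)(t)\le K(\frac12)\int_0^{1/2}h+h(\frac12)\int_0^2K\lesssim\int_0^1h$. Since $L\in L^{r/(r-1)}(0,1)$,
\[
\int_0^1h=\int_0^{n-1}\big(L(n-1-u)-L(n-u)\big)|X_u|\,\d u
\lesssim\sum_{i\le n-3}w_{n-i}\|X\|_{L^1(i,i+1)}+\|X\|_{L^r(n-2,n-1)} .
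\]
We estimate the remaining part of the restarted equation by Lemma~\ref{lem:local}, with zero coefficients and inputs $AX$, $BX$. Its supremum over $[0,2]$ has $L^p$-norm $\lesssim\big\|\|X\|_{L^r(n-1,n+1)}\big\|_p$. Next, we use the interpolation inequality
\[
\|X\|_{L^r(i,i+1)}\le\delta X_i^*+C_\delta\|X\|_{L^1(i,i+1)}
\]
with a small $\delta>0$. Taking the supremum over $f\in\cK$, we arrive at
\[
\mu_n\le\tfrac16(\mu_{n-2}+\mu_{n-1}+\mu_n)+C\sum_{i\le n}w_{n-i}\int_i^{i+1}m_p(t)\,\d t .
\]
Summing over $3\le n<N$ proves the claim.
\end{proof}

We now bound the response to an arbitrary forcing in $\cK$ by means of $\Phi$ alone. The proof multiplies the solution by $t$, a familiar device in renewal theory.

\begin{lemma}\label{lem:sumrule}
For $p\ge1$ and $t>1$,
\[
(t-1)\,m_p(t)\le\alpha\int_0^t\|\Phi_{t-u}\|_p\,m_p(u)\,\d u .
\]
\end{lemma}

\begin{proof}
Let $f\in\cK$, $X=X^f$ and $\tilde X_t=tX_t$. By \eqref{eq:Lform}, $S=L*X$ is a semimartingale. Since $tL(t)=(1-\alpha)\int_0^tL$,
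\[
(L*\tilde X)_t=tS_t-(1-\alpha)\int_0^tS_u\,\d u=\int_0^tu\,\d S_u+\alpha\int_0^tS_u\,\d u .
\]
Thus $\tilde X$ solves \eqref{eq:general} with forcing $\tilde f(t)=tf(t)$ and inputs $\varphi=\alpha S$, $\psi=0$. Note that $\tilde f\in\cK$ and that $K*S=J$, where $J_t=\int_0^tX_u\,\d u$. Hence
\begin{align}\label{eq:sumrule}
tX_t=X^{\tilde f}_t+\alpha R_t,\qquad\text{where}\quad R=J+K*(AR\,\d t+BR\,\d W).
\end{align}
For $\delta>0$ and $i\ge1$, put $\xi_i=J_{i\delta}-J_{(i-1)\delta}$. If we replace $J$ by the step process $J^\delta_t=\sum_{i\delta<t}\xi_i$, the solution becomes
\[
R^\delta_t=\sum_{i\delta<t}\Phi^{[i\delta]}_{t-i\delta}\,\xi_i .
\]
The two factors in each summand are independent, so
\[
\|R_t^\delta\|_p\le\sum_{i\delta<t}\|\Phi_{t-i\delta}\|_p\int_{(i-1)\delta}^{i\delta}m_p(u)\,\d u .
\]
On $[0,t]$, we have $|J-J^\delta|\le\delta\sup_{u\le t}|X_u|$. Lemma~\ref{lem:local}, applied to $(R-J)-(R^\delta-J^\delta)$, therefore gives $R_t^\delta\to R_t$ in $L^p$ as $\delta\to0$. Since $s\mapsto\|\Phi_s\|_p$ is continuous, $\|R_t\|_p\le\int_0^t\|\Phi_{t-u}\|_p\,m_p(u)\,\d u$. We insert this in \eqref{eq:sumrule} and take the supremum over $f$.
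\end{proof}

\subsection{Moment stability}

The following proposition shows that convergence of a moment always comes with a rate and can be verified on a finite time interval.

\begin{proposition}\label{prop:moments}
For $p\ge1$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $\|\Phi_t\|_p\to0$ as $t\to\infty$.
\item[(b)] For some $N\ge1$, we have $\rho_N:=C_0\sum_{i<N}\mu_i(p)\sum_{j\ge0}w_{j+N-1-i}<1$.
\item[(c)] $\mu_n(p)\lesssim w_n$.
\item[(d)] $\|\Phi^*_n\|_p\lesssim v_n$.
\end{itemize}
The set of triples $(p,A,B)$ for which they hold is relatively open in $\{p\ge1\}$.
\end{proposition}

\begin{proof}
Assume (a) and put $M(T)=\int_0^Tm_p$. For $T\ge2$, Lemma~\ref{lem:sumrule} gives
\[
M(2T)-M(T)\le\Big(\frac2T\int_0^{2T}\|\Phi_s\|_p\,\d s\Big)M(2T)=o(1)\,M(2T).
\]
Hence $M(T)=O(T^\delta)$ for every $\delta>0$. By Lemma~\ref{lem:smooth},
\[
\sum_{N=1}^n\rho_N\lesssim n^{1-\alpha}\sum_{i<n}\mu_i=o(n),
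\]
and (b) follows.

Assume (b). We restart $X^f$, $f\in\cK$, at time $N$. By \eqref{eq:restart}, \eqref{eq:super} and \eqref{eq:history},
\[
\mu_{N+n}\le\sum_{j\le n}h_{N+j}\,\mu_{n-j},\qquad h_{N+j}:=C_0\sum_{i<N}\mu_i\,w_{j+N-1-i}.
\]
Put $h_j=0$ for $j<N$. Then $h\lesssim w$, $\sum_jh_j=\rho_N$ and $\mu\le\mu\one_{[0,N)}+h*\mu$. Iterating, we get
\[
\mu\le(\mu\one_{[0,N)})*\sum_{l\ge0}h^{*l}.
\]
If $l\ge1$ nonnegative integers add up to $n$, one of them is at least $n/l$. Therefore
\[
h_n^{*l}\le l\rho_N^{\,l-1}\sup_{j\ge n/l}h_j\lesssim l^{2+\alpha}\rho_N^{\,l-1}w_n .
\]
Summing over $l$ gives (c).

Since $L(t)\lesssim v_jL(t-j)$ on $(j,j+1]$, statement (c) and \eqref{eq:super} yield $\|\Phi_n^*\|_p\lesssim(v*w)_n\lesssim v_n$. This is (d), and (d) clearly implies (a).

Finally, each $\mu_i(p)$ is locally Lipschitz in $(A,B)$, locally uniformly in $p$. It is nondecreasing in $p$. It is also right continuous in $p$, because H\"older's inequality gives $\mu_i(q)\le\mu_i(p)^{1-\theta}\mu_i(2p)^\theta$ with $\theta\to0$ as $q\downarrow p$. Thus (b) is an open condition.
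\end{proof}

For nonlinear equations, we need this stability to persist under random, time dependent perturbations.

\begin{proposition}\label{prop:perturb}
Let $p\ge1$ and $\|\Phi_t\|_p\to0$. There are $\varepsilon,C>0$ with the following property. Let $A_t$, $B_t$ be progressively measurable with $|A_t-A|+|B_t-B|\le\varepsilon$, and let $z\in\R^d$. Then the solution of
\[
X=z+K*(A_tX_t\,\d t+B_tX_t\,\d W_t)
\]
satisfies $\|X_n^*\|_p\le C|z|v_n$ for all $n$.
\end{proposition}

\begin{proof}
Put $x_n=\|X_n^*\|_p<\infty$. We have $X=\Phi z+\sum_{i\ge0}e^i$, where $e^i$ solves \eqref{eq:general} with the constant coefficients $A$, $B$, with $f=0$, and with the inputs
\[
\varphi_t=(A_t-A)X_t\one_{(i,i+1]}(t),\qquad \psi_t=(B_t-B)X_t\one_{(i,i+1]}(t).
\]
The process $e^i$ vanishes on $[0,i]$, and Lemma~\ref{lem:local} gives $\|(e^i)_i^*\|_p\lesssim\varepsilon x_i$. We restart it at time $i+1$. By \eqref{eq:super}, \eqref{eq:history} and Proposition~\ref{prop:moments}(c),
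\[
\|(e^i)^*_n\|_p\lesssim\varepsilon x_i\,(w*w)_{n-i-1}\lesssim\varepsilon x_iw_{n-i},\qquad n>i .
\]
Consequently $x\lesssim|z|v+\varepsilon\,w*x$. Since $w*v\lesssim v$, the finite numbers $s_N=\max_{n\le N}x_n/v_n$ satisfy $s_N\lesssim|z|+\varepsilon s_N$, uniformly in $N$. For small $\varepsilon$, this proves the claim.
\end{proof}

\subsection{The limit law}

Put $k(t)=t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha A)$, so that $k=K+K*(Ak)$. The stochastic Fubini theorem gives the variation of constants formula
\begin{align}\label{eq:voc}
X^f=k*f+k*(BX^f\,\d W),
\end{align}
cf.\ \cite{ADH19,ALP19}. In particular, $\E X^f=k*f$ for deterministic $f$. By reversing time, we can represent all the variables $X_t^f$ through a single process.

\begin{lemma}\label{lem:dual}
There is a matrix valued process $G$, progressively measurable for the filtration of $W$ and locally square integrable, such that for every deterministic forcing $f$ and every $t>0$,
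\begin{align}\label{eq:dual}
X_t^f\overset{\mathrm{law}}{=}(k*f)(t)+\sum_i\int_0^tG_sB_i\,(k*f)(t-s)\,\d W^i_s .
\end{align}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:voc}, we see that $X_t^f-(k*f)(t)$ is the sum, over $n\ge1$ and $i_1,\dots,i_n$, of the multiple Wiener integrals
\[
\int_{t>u_1>\dots>u_n>0}k(t-u_1)B_{i_1}k(u_1-u_2)\cdots B_{i_n}(k*f)(u_n)\,\d W^{i_n}_{u_n}\cdots\d W^{i_1}_{u_1}.
\]
The series converges in $L^2$. Indeed, $|k(s)|^2\lesssim s^{2\alpha-2}$ on bounded intervals, and the $n$-th convolution power of $s^{2\alpha-2}$ is $\Gamma(2\alpha-1)^ns^{n(2\alpha-1)-1}/\Gamma(n(2\alpha-1))$. For the same reason,
\[
G_s:=k(s)+\sum_{n\ge1}\sum_{i_1,\dots,i_n}\int_{0<s_1<\dots<s_n<s}k(s_1)B_{i_1}k(s_2-s_1)\cdots B_{i_n}k(s-s_n)\,\d W^{i_1}_{s_1}\cdots\d W^{i_n}_{s_n}
\]
converges in $L^2(\Omega\times[0,T])$ for every $T$. In the expansion of $X_t^f$, we substitute $s_j=t-u_j$ and express the integrals through the Brownian motion $(W_t-W_{t-s})_{s\le t}$. This is legitimate because the integrands are deterministic. The result is the chaos expansion of the right-hand side of \eqref{eq:dual}, with $W$ replaced by that Brownian motion.
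\end{proof}

We set
\[
\Lambda_t=\sum_i\int_0^tG_sB_i\,\d W_s^i,\qquad Q=\langle\Lambda\rangle_\infty^{1/2}=\Big(\sum_i\int_0^\infty|G_sB_i|^2\,\d s\Big)^{1/2}.
\]

\begin{assumption}\label{ass:mean}
The equation is stable in first mean, that is, $\E|\Phi_t|\to0$ as $t\to\infty$.
\end{assumption}

Under this assumption, we define the \emph{critical moment}
\[
\kappa=\sup\{p\ge1:\ \|\Phi_t\|_p\to0\}.
\]
By the openness in Proposition~\ref{prop:moments}, we have $1<\kappa\le\infty$, and statements (a)--(d) hold exactly for $1\le p<\kappa$. For such $p$ and bounded deterministic $f$, estimate \eqref{eq:super} gives
\begin{align}\label{eq:bounded}
\sup_{t>0}|(k*f)(t)|\le\sup_{t>0}\|X^f_t\|_p\lesssim\sup_{t>0}|f(t)| .
\end{align}

\begin{proposition}\label{prop:limit}
Let Assumption~\ref{ass:mean} hold. Then $A$ is invertible and $\Lambda$ is a uniformly integrable martingale. The random matrix $\Xi:=-(I+\Lambda_\infty)A^{-1}$ has the following properties.
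\begin{itemize}
\item[(i)] For $1<p<\infty$, the conditions $p<\kappa$, $Q\in L^p$ and $\Xi\in L^p$ are equivalent.
\item[(ii)] For $1\le p<\kappa$ and $1\le\ell\le t$,
\begin{align}\label{eq:window}
\big\|L(t)^{-1}\Phi_t-Y_\ell^{[t-\ell]}\big\|_p\lesssim\ell^{-\alpha},\qquad \cW_p(Y_\ell,\Xi)\lesssim\ell^{-\alpha}.
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
The function $\E\Phi-I$ solves the noiseless equation with constant forcing $A$. Hence $\E\Phi_t=I+(\E Y_t)A$. Since $\E\Phi_t\to0$, the matrix $A$ is invertible and $\E Y_t\to-A^{-1}$. Choose $t_0$ such that $(\E Y_t)^{-1}$ exists and is bounded for $t\ge t_0$.

Let $1<p<\kappa$. By \eqref{eq:dual} with $f=I$, together with \eqref{eq:BDG} and \eqref{eq:bounded},
\[
\|\langle\Lambda\rangle_{t-t_0}^{1/2}\|_p\lesssim\|Y_t-\E Y_t\|_p\lesssim1 .
\]
So $Q\in L^p$. Since $\kappa>1$, this also shows that $\Lambda$ is uniformly integrable. Conversely, let $p>1$ and $Q\in L^p$. By \eqref{eq:dual} with $f=LI$ and dominated convergence,
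\[
\|\Phi_t\|_p\lesssim|\E\Phi_t|+\Big\|\Big(\int_0^t|\E\Phi_{t-s}|^2\,\d\langle\Lambda\rangle_s\Big)^{1/2}\Big\|_p\longrightarrow0 .
\]
Thus $p<\kappa$. The equivalence of $Q\in L^p$ and $\Xi\in L^p$ is \eqref{eq:BDG}. This proves (i).

Now let $1\le p<\kappa$. The difference $Y_t-Y_\ell^{[t-\ell]}$ is the response to the forcing $\one_{(0,t-\ell]}I$. By \eqref{eq:super} and Proposition~\ref{prop:moments}(c),
\begin{align}\label{eq:truncation}
\|Y_t-Y_\ell^{[t-\ell]}\|_p\lesssim\ell^{-\alpha}.
\end{align}
By (i) and dominated convergence, the right-hand side of \eqref{eq:dual} with $f=I$ converges to $\Xi$ in $L^p$. Letting $t\to\infty$ in \eqref{eq:truncation} therefore gives the second estimate in \eqref{eq:window}.

The difference $\Phi_t-L(t)Y_t$ is the response at time $t$ to the forcing $(L-L(t))\one_{(0,t]}I$. We have $0\le L(s)-L(t)\le L(s)$ for $s\le t/2$, and $0\le L(s)-L(t)\lesssim t^{-1-\alpha}(t-s)$ for $t/2<s\le t$. Hence \eqref{eq:super} yields
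\[
\|\Phi_t-L(t)Y_t\|_p\lesssim t^{-1-\alpha}\sum_{j\le t}\big(v_j+(1+j)w_j\big)\lesssim t^{-2\alpha}.
\]
Together with \eqref{eq:truncation}, this gives the first estimate.
\end{proof}

\begin{remark}
Taking $\ell=t$ in \eqref{eq:window}, we obtain
\begin{align}\label{eq:limitlaw}
\cW_p(\Phi_t,L(t)\Xi)\lesssim t^{-2\alpha},\qquad t\ge1,\quad 1\le p<\kappa .
\end{align}
Since $\E\Xi=-A^{-1}\neq0$, it follows that $\E|\Phi_t|^p\sim L(t)^p\,\E|\Xi|^p$. So every moment of order $p\ge1$ that tends to zero does so at the exact rate $t^{-\alpha p}$.
\end{remark}

\section{Pathwise behaviour and stability}\label{sec:as}

We now turn to the trajectories. We treat linear systems first, then nonlinear systems, and finally the scalar equation.

\subsection{Linear systems}

\begin{theorem}[Almost sure stability]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] If $\E|\Phi_t|^{1/\alpha}\to0$, then $\Phi_t\to0$ almost surely.
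\item[(ii)] If Assumption~\ref{ass:mean} holds and $\E|\Phi_t|^{1/\alpha}\not\to0$, then $\limsup_{t\to\infty}|\Phi_t|=\infty$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), we have $\kappa>1/\alpha$. For $p\in(1/\alpha,\kappa)$, Proposition~\ref{prop:moments} gives
\[
\sum_n\E(\Phi_n^*)^p\lesssim\sum_nv_n^p<\infty .
\]
So $\Phi_n^*\to0$ almost surely.

For (ii), we put $p=1/\alpha$ and assume that $\P(\sup_t|\Phi_t|<\infty)>0$. We will show that $\Xi\in L^p$. By Proposition~\ref{prop:limit}(i), this implies $\|\Phi_t\|_p\to0$, contrary to the hypothesis. The idea is to bound from both sides the time that the solution spends above a fixed level.

Fix $p_0\in(1,\min\{p,\kappa\})$. For $j\ge0$, define
\[
T_j=2^j,\qquad y_j=T_j^\alpha,\qquad F_j(x)=\min\{x^p,\,y_j^{p-p_0}x^{p_0}\},\qquad H_j=1+\E F_j(|\Xi|).
\]
Each $H_j$ is finite because $\Xi\in L^{p_0}$. By monotone convergence, it suffices to prove that $\sup_jH_j<\infty$.

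\emph{Step 1: independent blocks.} Let $\Psi^j$ be the solution with forcing $L\one_{(T_j,\infty)}I$. It is continuous and vanishes on $[0,T_j]$. By \eqref{eq:super} and Proposition~\ref{prop:moments}(c),
\[
\E(\Phi-\Psi^j)_n^*\lesssim\sum_{i<T_j}v_iw_{n-i},\qquad n\ge T_j .
\]
It follows that
\begin{align}\label{eq:blocks}
\E\sup_{t>T_j}|\Phi_t-\Psi_t^j|\lesssim T_j^{1-2\alpha},\qquad \sup_{t\ge3T_j/2}\E|\Phi_t-\Psi^j_t|\lesssim T_j^{-2\alpha}.
\end{align}
The first bound is summable in $j$, since $\alpha>\frac12$. Therefore the sequence $S_j=\sup_{T_j\le t\le2T_j}|\Psi_t^j|$ is bounded with positive probability. Choose $\lambda\ge1$ with $\P(\sup_jS_j\le\lambda)>0$. The variable $S_j$ depends only on the increments of $W$ on $[T_j,2T_j]$, so the $S_j$ are independent. Hence
\begin{align}\label{eq:pi}
\sum_j\pi_j<\infty,\qquad\text{where}\quad\pi_j:=\P(S_j>\lambda).
\end{align}

\emph{Step 2: a uniform bound on occupation times.} We claim that
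\begin{align}\label{eq:occupation}
\int_0^{T_j}\P(|X_t^f|>\lambda)\,\d t\lesssim H_j\qquad\text{for all deterministic $f$ with }|f|\le(\sqrt d+\lambda)L .
\end{align}
Fix a large $t$ and write $f=f'+f''$ with $f'=f\one_{(0,t/2]}$. By \eqref{eq:super}, $\E|X_t^{f'}|\lesssim t^{-2\alpha}$. By \eqref{eq:bounded}, $\sup|k*f''|\lesssim t^{-\alpha}$. Lemma~\ref{lem:dual} then shows that $X_t^{f''}$ has the law of $c+M_t$, where $c$ is deterministic with $|c|\le\lambda/3$ and $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_t\lesssim t^{-2\alpha}Q^2$. Stopping $M$ when $\langle M\rangle$ reaches $1$, we get
\[
\P(|M_t|>\lambda/3)\le\P(\langle M\rangle_t\ge1)+9\,\E\min\{\langle M\rangle_t,1\}\lesssim\E\min\{t^{-2\alpha}Q^2,1\}.
\]
Since $2\alpha>1$, we have $\int_0^{T}\min\{t^{-2\alpha}Q^2,1\}\,\d t\lesssim\min\{Q^p,T\}$. Thus the left-hand side of \eqref{eq:occupation} is $\lesssim1+\E\min\{Q,y_j\}^p$.

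To bound this expectation, write $\Xi=\Xi'+\Xi''$ with $\Xi'=\Xi\one_{\{|\Xi|\le y_j\}}$. Let $(\F_t^W)$ be the filtration of $W$. Let $Q'$ and $Q''$ be the square roots of the total quadratic variations of the martingales $\E[\Xi'|\F_t^W]A$ and $\E[\Xi''|\F^W_t]A$. Since $\Lambda_t=-\E[\Xi|\F_t^W]A-I$, we have $Q\le Q'+Q''$. Using \eqref{eq:BDG} with the exponents $p$ and $p_0$, we obtain
\[
\E\min\{Q,y_j\}^p\lesssim\E(Q')^p+y_j^{p-p_0}\E(Q'')^{p_0}\lesssim\E|\Xi'|^p+y_j^{p-p_0}\E|\Xi''|^{p_0}=\E F_j(|\Xi|).
\]
This proves \eqref{eq:occupation}.

\emph{Step 3: restart at the first passage time.} Let $\tau=\min\{\inf\{t:|\Psi_t^j|>\lambda\},\,2T_j\}$. Then $\tau\ge T_j$ and $\P(\tau<2T_j)\le\pi_j$. Since $|\Psi^j|\le\lambda$ on $[0,\tau]$, the forcing \eqref{eq:restart} of the restarted process is bounded by $(\sqrt d+\lambda)L$. Conditioning on $\F_\tau$ and using \eqref{eq:occupation}, we get
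\[
\int_{T_j}^{2T_j}\P(|\Psi_t^j|>\lambda)\,\d t\lesssim\pi_jH_j .
\]
For a lower bound, let $t\in[3T_j/2,2T_j]$. By \eqref{eq:limitlaw} and \eqref{eq:blocks}, $\cW_1(\Psi^j_t,L(t)\Xi)\lesssim T_j^{-2\alpha}$. Also $L(t)\ge L(2)/y_j$. With $\lambda'=(\lambda+1)/L(2)$, inequality \eqref{eq:wass} gives
\[
\P(|\Psi_t^j|>\lambda)\ge\P(|\Xi|>\lambda'y_j)-CT_j^{-2\alpha}.
\]
Combining the two bounds, we arrive at
\begin{align}\label{eq:tail}
T_j\,\P(|\Xi|>\lambda'y_j)\lesssim\pi_jH_j+T_j^{1-2\alpha}.
\end{align}

\emph{Step 4: absorption.} Put $\theta_{ij}=\min\{1,(y_j/y_i)^{p-p_0}\}$. Then $F_j(y_i)=\theta_{ij}T_i$. Moreover $\theta_{ij}F_i\le F_j$, and hence $\theta_{ij}H_i\le H_j$, for all $i$ and $j$. We split the range of $|\Xi|$ at the points $\lambda'y_i$ and use \eqref{eq:tail}:
\[
H_j\lesssim1+\sum_{i\ge0}F_j(y_i)\,\P(|\Xi|>\lambda'y_i)\lesssim1+\sum_{i\ge0}\pi_i\theta_{ij}H_i .
\]
So there is a constant $C$ such that, for all $j$ and $i_0$,
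\[
H_j\le C+C\sum_{i\le i_0}\pi_iH_i+CH_j\sum_{i>i_0}\pi_i .
\]
By \eqref{eq:pi}, we can choose $i_0$ with $C\sum_{i>i_0}\pi_i\le\frac12$. Since every $H_j$ is finite, $\sup_jH_j<\infty$.
\end{proof}

The next result identifies the quantity that takes the place of the top Lyapunov exponent. We use the convention $1/\infty=0$.

\begin{theorem}[Exact pathwise exponent]\label{thm:rate}
Under Assumption~\ref{ass:mean},
\[
\limsup_{t\to\infty}\frac{\log|\Phi_t|}{\log t}=\frac1\kappa-\alpha\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
For $1\le p<\kappa$ and $\delta>0$, Proposition~\ref{prop:moments}(d) gives
\begin{align}\label{eq:BC}
\P\big(\Phi_n^*>n^{1/p-\alpha+\delta}\big)\lesssim n^{-1-p\delta}.
\end{align}
The upper bound follows from the Borel--Cantelli lemma.

For the lower bound, let $1\le p<\kappa$, $y>0$, $\ell\ge1$ and $N\in\mathbb N$. Put $t_i=(N+i)\ell$ for $1\le i\le N$. The matrices $Y_\ell^{[t_i-\ell]}$ are independent copies of $Y_\ell$. If one of them has norm greater than $2y$ and differs from $L(t_i)^{-1}\Phi_{t_i}$ by at most $y$, then $|\Phi_{t_i}|>yL(t_i)$. By \eqref{eq:window} and \eqref{eq:wass}, with $\eta=C(y\ell^\alpha)^{-p}$,
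\begin{align}\label{eq:tries}
\P\big(|\Phi_t|\le yL(t)\text{ for all }t\in[N\ell,2N\ell]\big)\le\exp\big(-N\P(|\Xi|>3y)+N\eta\big)+N\eta .
\end{align}

Suppose that $\kappa<\infty$ and fix $\delta>0$. Choose $p$ and $q$ with
\[
1\le p<\kappa<q<\min\{\kappa+\delta,\ p(1+\alpha\delta)\}.
\]
By Proposition~\ref{prop:limit}(i), $\E|\Xi|^\kappa=\infty$. Hence $\P(|\Xi|>3y)\ge y^{-q}$ along a sequence $y\to\infty$. Along this sequence, we take $\ell=y^\delta$ and $N=\lceil y^q\log y\rceil$. Then $N\eta\to0$, and the right-hand side of \eqref{eq:tries} tends to zero. By Fatou's lemma, the complementary events occur infinitely often almost surely. For $t\in[N\ell,2N\ell]$, we have $\log t=(q+\delta+o(1))\log y$. Therefore
\[
\limsup_{t\to\infty}\frac{\log|\Phi_t|}{\log t}\ge\frac1{q+\delta}-\alpha\ge\frac1{\kappa+2\delta}-\alpha\quad\text{a.s.},
\]
and we let $\delta\to0$.

If $\kappa=\infty$, we fix $y>0$ with $\P(|\Xi|>3y)>0$, which is possible because $\E\Xi\ne0$. We apply \eqref{eq:tries} with $p=1$, $\ell=N^{2/\alpha}$ and $N\to\infty$. It shows that almost surely $|\Phi_t|>yL(t)$ for arbitrarily large $t$.
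\end{proof}

\subsection{Linearized stability}

Let $b,g_1,\dots,g_{d'}\colon\R^d\to\R^d$ be Lipschitz continuous, vanish at $0$ and be differentiable at $0$. We consider the nonlinear Caputo equation
\begin{align}\label{eq:nonlinear}
Z=z+K*\Big(b(Z_t)\,\d t+\sum_ig_i(Z_t)\,\d W^i_t\Big),\qquad z\in\R^d .
\end{align}
Let $\Phi$ and $\kappa$ belong to its linearization, that is, to $A=Db(0)$ and $B_i=Dg_i(0)$.

\begin{theorem}[Local stability]\label{thm:nonlinear}
Suppose that $\E|\Phi_t|^{1/\alpha}\to0$, and let $p\in(1/\alpha,\kappa)$. Then there are $\delta_0,C>0$ such that for all $0<\delta\le\delta_0$ and $z\in\R^d$,
\[
\P\Big(\sup_{t\ge0}|Z_t|<\delta\ \text{ and }\ \limsup_{t\to\infty}\frac{\log|Z_t|}{\log t}\le\frac1p-\alpha\Big)\ge1-C\Big(\frac{|z|}{\delta}\Big)^p .
\]
In particular, the zero solution of \eqref{eq:nonlinear} is asymptotically stable in probability.
\end{theorem}

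\begin{proof}
Put $A(0)=A$ and $A(x)=A+(b(x)-Ax)x^{\mathsf T}/|x|^2$ for $x\ne0$. Then $b(x)=A(x)x$, and $A(x)\to A$ as $x\to0$. Define $B_i(x)$ from $g_i$ in the same way. Let $\varepsilon$ be as in Proposition~\ref{prop:perturb}. Choose $\delta_0$ such that $|A(x)-A|+|B(x)-B|\le\varepsilon$ for $|x|\le\delta_0$, and let $\tau=\inf\{t:|Z_t|>\delta_0\}$.

We set $(A_t,B_t)=(A(Z_t),B(Z_t))$ for $t<\tau$, and $(A_t,B_t)=(A,B)$ for $t\ge\tau$. The corresponding solution $X$ in Proposition~\ref{prop:perturb} agrees with $Z$ up to time $\tau$. Since $\alpha p>1$,
\[
\P\Big(\sup_t|X_t|\ge\delta\Big)\le\delta^{-p}\sum_n\E(X_n^*)^p\lesssim(|z|/\delta)^p .
\]
On the complementary event, $\tau=\infty$ and $Z=X$. The bound on the exponent holds almost surely for $X$, by the argument in \eqref{eq:BC}.
\end{proof}

\subsection{The scalar equation}

Let $d=d'=1$, $A=a\in\R$ and $B=\sigma\ne0$. In this case, positivity allows us to remove Assumption~\ref{ass:mean}. The following proof uses the truncation argument of \cite[Section~3]{ALP19}.

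\begin{lemma}\label{lem:positive}
Let $f\in\{0,1,L\}$, $\varphi\ge0$ and $\psi=0$. Then the solution $X$ of \eqref{eq:general} is nonnegative. In particular, $\Phi\ge0$, $Y\ge0$, and $\Phi$ is nondecreasing in $a$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $X^\delta$ be the continuous solution of
\[
X^\delta=K*f+K*\big((a(X_t^\delta-\delta)^++\varphi_t)\,\d t+\sigma(X_t^\delta-\delta)^+\,\d W_t\big).
\]
Put $\tau=\inf\{t:X_t^\delta<0\}$ and fix $T>0$. On $\{\tau<T\}$, we have $X_\tau^\delta=0$, so $(X^\delta-\delta)^+$ vanishes on a right neighbourhood of $\tau$. Moreover $f_\tau\ge0$. Lemma~\ref{lem:restart}, applied with zero coefficients at the time $\min\{\tau,T\}$, gives
\[
X^\delta_{\tau+t}=\big(K*(f_\tau+\varphi_{\tau+\cdot})\big)(t)\ge0
\]
for all small $t>0$. This contradicts the definition of $\tau$. Hence $X^\delta\ge0$, and so $|(X^\delta-\delta)^+-X^\delta|\le\delta$. Lemma~\ref{lem:local}, applied to $X^\delta-X$, shows that $X^\delta\to X$ as $\delta\to0$.

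Finally, let $\Phi'$ be the solution with drift $a'<a$. Then $\Phi-\Phi'$ solves \eqref{eq:general} with $f=0$, $\psi=0$ and $\varphi=(a-a')\Phi'\ge0$.
\end{proof}

For $a<0$, the kernel $k$ is square integrable on $(0,\infty)$, cf.\ \cite{Tua21}. A change of variables gives
\[
\beta:=\sigma^2\int_0^\infty k(t)^2\,\d t=\gamma_\alpha\,\sigma^2|a|^{\frac1\alpha-2},\qquad\gamma_\alpha:=\int_0^\infty t^{2\alpha-2}E_{\alpha,\alpha}(-t^\alpha)^2\,\d t .
\]

\begin{theorem}[Stability region of the scalar equation]\label{thm:scalar}
There is a constant $\beta_\alpha\in(1,\frac\alpha{1-\alpha}]$, depending only on $\alpha$, such that the following holds for all $a\in\R$ and $\sigma\neq0$.
\begin{itemize}
\item[(i)] If $a<0$ and $\beta<\beta_\alpha$, then $\Phi_t\to0$ almost surely and $\E\Phi_t^{1/\alpha}\to0$.
\item[(ii)] In all other cases, $\limsup_{t\to\infty}\Phi_t=\infty$ almost surely and $\E\Phi_t^{1/\alpha}\not\to0$.
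\end{itemize}
Moreover, Assumption~\ref{ass:mean} holds for every $a<0$. In this case $\kappa=2$ if $\beta=1$, and $\kappa\le1+1/\beta$ if $\beta\ge1$.
\end{theorem}

\begin{proof}
Let $a<0$. By Lemma~\ref{lem:positive}, $\E|\Phi_t|=\E\Phi_t=E_\alpha(at^\alpha)\to0$. So Assumption~\ref{ass:mean} holds. For $c>0$, the process $(\Phi_{ct})_{t\ge0}$ has the law of the solution with parameters $(c^\alpha a,c^{\alpha-1/2}\sigma)$, and the sign of $\sigma$ does not affect the law. Hence $\kappa$ depends only on $\alpha$ and $\beta$. For fixed $\sigma$, the number $\beta$ increases from $0$ to $\infty$ as $a$ increases from $-\infty$ to $0$. By Lemma~\ref{lem:positive}, $\kappa$ is therefore nonincreasing in $\beta$. By Proposition~\ref{prop:moments}, the set $\{\beta:\kappa>1/\alpha\}$ is open. So it equals $(0,\beta_\alpha)$ for some $\beta_\alpha\in[0,\infty]$, and Theorem~\ref{thm:main} gives (i) and (ii) for $a<0$.

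Suppose that $\beta=1$. By \eqref{eq:voc}, the function $u(t)=\E\Phi_t^2$ solves the renewal equation
\[
u=(\E\Phi)^2+(\sigma^2k^2)*u ,
\]
in which $\sigma^2k^2$ is a probability density. Its renewal measure gives uniformly bounded mass to intervals of length one \cite[Chapter~XI]{Fel71}. Since $(\E\Phi_t)^2\lesssim(1+t)^{-2\alpha}$ and $2\alpha>1$, the function $u$ is bounded. Interpolating between $L^1$ and $L^2$, we get $\kappa\ge2>1/\alpha$. Hence $\beta_\alpha>1$.

Next, we show that
\begin{align}\label{eq:necessary}
1<p\le2\ \text{ and }\ p<\kappa\quad\Longrightarrow\quad(p-1)\beta<1 .
\end{align}
Fix $t,\delta>0$. For $s\le t$, put $\chi_s=\sigma k(t-s)Y_s$ and
\[
M_s=\delta+\E Y_t+\int_0^s\chi_u\,\d W_u=\delta+\E[Y_t|\F_s]\ge\delta .
\]
H\"older's inequality gives $\E|\chi_s|^p\le\big(\E[M_s^{p-2}\chi_s^2]\big)^{p/2}\big(\E M_s^p\big)^{1-p/2}$. Together with It\^o's formula, this yields
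\[
\frac{\d}{\d s}\|M_s\|_p^2=(p-1)\|M_s\|_p^{2-p}\,\E\big[M_s^{p-2}\chi_s^2\big]\ge(p-1)\|\chi_s\|_p^2
\]
for almost every $s$. Integrating and letting $\delta\to0$, we obtain
\[
\|Y_t\|_p^2\ge(\E Y_t)^2+(p-1)\sigma^2\int_0^tk(t-s)^2\|Y_s\|_p^2\,\d s .
\]
By \eqref{eq:window}, $\|Y_t\|_p\to\|\Xi\|_p<\infty$. In the limit $t\to\infty$, we get $\|\Xi\|_p^2\ge a^{-2}+(p-1)\beta\|\Xi\|_p^2$, which proves \eqref{eq:necessary}. It follows that $\kappa\le1+1/\beta$ for $\beta\ge1$. In particular, $\kappa=2$ for $\beta=1$, and $\beta_\alpha\le\alpha/(1-\alpha)$.

It remains to treat $a\ge0$. Choose $a'<0$ so close to $0$ that $\gamma_\alpha\sigma^2|a'|^{1/\alpha-2}\ge\beta_\alpha$. By Lemma~\ref{lem:positive}, $\Phi$ dominates the solution with drift $a'$, for which (ii) has been proved.
\end{proof}

\begin{example}
Consider the equation
\[
{}^{C}\!D^\alpha Z_t=-Z_t+\sigma\sin(Z_t)\,\dot W_t,\qquad 1\le\gamma_\alpha\sigma^2<\beta_\alpha .
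\]
Its linearization has $1/\alpha<\kappa\le2$, so it is not mean square stable. Nevertheless, the zero solution is asymptotically stable in probability by Theorem~\ref{thm:nonlinear}. At the mean square threshold $\gamma_\alpha\sigma^2=1$, the linearization converges to zero almost surely with the exact exponent $\frac12-\alpha$.
\end{example}

\begin{example}
The time fractional diffusion equation
\[
{}^{C}\!D_t^\alpha u=\Delta u+cu+\sigma u\,\dot W_t,\qquad \sigma\ne0,
\]
on a bounded domain with Dirichlet boundary conditions was studied in mean square in \cite{Tua21}. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $e_j$. The solution is $u_t=\sum_j\langle u_0,e_j\rangle\Phi_t^{(j)}e_j$, where $\Phi^{(j)}$ is the scalar solution with $a=c-\lambda_j$. By Lemma~\ref{lem:positive},
\[
|\langle u_0,e_1\rangle|\,\Phi_t^{(1)}\le\|u_t\|_{L^2}\le\|u_0\|_{L^2}\,\Phi_t^{(1)} .
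\]
Hence all solutions converge to zero almost surely if and only if
\[
c<\lambda_1\qquad\text{and}\qquad\gamma_\alpha\sigma^2(\lambda_1-c)^{\frac1\alpha-2}<\beta_\alpha .
\]
Otherwise, every solution with $\langle u_0,e_1\rangle\ne0$ is almost surely unbounded in $L^2$.
\end{example}

\end{document}
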